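\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\O{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\LL{\mathbf L}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\Gm{\mathbb G_m}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dv}{div}

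\title{Refined Verlinde formulas and curve counting on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the curves in a primitive linear system on a K3 surface on whose normalization a given line bundle is trivial, or is a prescribed combination of the preimages of the nodes. We show that these numbers compute the twisted cohomology of all tensor bundles on the compactified Jacobian, and we determine their generating functions. As applications we obtain an enumerative meaning for G\"ottsche's refined Verlinde formula and a Castelnuovo type bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Verlinde formula gives the dimensions of the spaces of generalized theta functions on a curve. These dimensions also solve a counting problem: in rank two they are numbers of Bohr--Sommerfeld fibres of a real integrable system \cite{JW}.

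On a surface $S$ the moduli spaces of rank one are the Hilbert schemes $S^{[n]}$. The Euler characteristics of their line bundles were studied in \cite{EGL}, and are now known by \cite{GM,Wall}. G\"ottsche \cite{G} replaced the Euler characteristic by the elliptic genus with values in the line bundle $\mu(M)=\det((M-\O_S)^{[n]})$, $M\in\Pic(S)$. For a K3 surface with $M^2=-2k$, his Theorem~1.1 reads
\begin{equation}\label{goe}
\sum_{n\ge0}\Ell(S^{[n]},\mu(M))\,p^n=\frac{\LL^{(2,0)}(\phi_{-2,1},p)^k}{\LL(2\phi_{0,1},p)}.
\end{equation}
Here
\begin{align*}
\phi_{-2,1}&=(y-2+y^{-1})\prod_{m>0}\frac{(1-q^my)^2(1-q^m/y)^2}{(1-q^m)^4},\qquad \phi_{0,1}=12\,\wp(y)\,\phi_{-2,1},\\
\wp(y)&=\frac1{12}+\frac1{y-2+y^{-1}}+\sum_{d>0}\frac{dq^d}{1-q^d}(y^d-2+y^{-d}).
\end{align*}
For $f=\sum c_{a,b}q^ay^b$ we write $\LL(f,p)=\prod_{m>0,\,a\ge0,\,b}(1-p^mq^ay^b)^{c_{ma,b}}$, and $\LL^{(2,0)}(f,p)$ is the same product with exponents $m^2c_{ma,b}$. For $k=0$, \eqref{goe} is the formula of \cite{DMVV}. Its denominator is the Igusa cusp form, up to the factor $p$ and a factor independent of $p$.

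The left hand side of \eqref{goe} is an alternating sum with no evident enumerative meaning. In this paper we show that for $k\ge 2$ it is a generating function for dimensions of vector spaces, and that it counts curves. Throughout we work over $\C$ and fix the following data.
\begin{itemize}
\item A K3 surface $S$ with a primitive ample line bundle $L$, such that $L^2=2n-2>0$ and all curves in $|L|$ are integral.
\item A nontrivial $M\in \Pic(S)$ with $ML=0$. We put $M^2=-2k$.
\end{itemize}
As $L$ is ample, $k\ge2$. All pairs $n,k\ge2$ occur, on surfaces with $\Pic(S)=\Z L\oplus\Z M$. We make no genericity assumption on $S$.

Let $\nu:\widetilde C\to C$ be the normalization of a curve $C\in|L|$. The curves of geometric genus $g$ move in dimension $g$, and $\nu^*M$ is a point of a Jacobian of dimension $g$. Thus we expect finitely many of them to have $\nu^*M$ trivial. In Section~\ref{secdef} we define their number $\cN_g$. It is a finite sum of positive integer multiplicities. Every curve of geometric genus $g$ with $\nu^*M\simeq\O$ contributes to it, and on every contributing curve $M$ is trivial on a partial normalization of arithmetic genus $g$.

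\begin{theorem}\label{product}
We have
$$\sum_{g=0}^n\cN_g\,v^g=\Coeff_{p^n}\left[\prod_{m>0}\frac1{(1-p^m)^{24}}\left(1+\frac{v\,p^m}{(1-p^m)^2}\right)^{km^2-2}\right].$$
\end{theorem}

Specializing to $v=0$ gives the Yau--Zaslow formula \cite{YZ,Be}. The coefficient of $k^g$ in $g!\,\cN_g$ is the Bryan--Leung number of genus $g$ curves through $g$ points \cite{BL}. Putting formally $k=0$ gives the Katz--Klemm--Vafa series \cite{KKV,MPT}, whose coefficients are signed virtual invariants. For $k\geq2$ the coefficients count actual curves, so their vanishing has geometric consequences.

\begin{corollary}\label{bound}
If $C\in|L|$ has geometric genus $g$ and $\nu^*M$ is trivial, then $g^4\le kn^3$. More precisely, $g=\sum_{m>0}g_m$ for integers $0\le g_m\le km^2-2$ with $\sum_m mg_m\le n$.
\end{corollary}

To go beyond the $\chi_y$-genus we need a more general condition. For $0\le \ell\le n$ and $t=(t_1,\dots,t_\ell)\in\Z^\ell$ consider curves in $|L|$ with $\ell$ nodes, with the preimages of the nodes labelled $(x_1,x_1'),\dots,(x_\ell,x_\ell')$, such that
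\begin{equation}\label{AJ}
\nu^*M\simeq\O_{\widetilde C}\Big(\sum_{i=1}^\ell t_i(x_i-x_i')\Big).
\end{equation}
Let $N_t$ be their number, again with positive multiplicities and with degenerate solutions included. Thus $N_{(0,\dots,0)}=2^\ell\ell!\,\cN_{n-\ell}$.

Let $\pi:X_0\to|L|$ be the relative compactified Jacobian. It is a deformation of $S^{[n]}$, and $M$ defines a Poincar\'e line bundle $\cM$ on it. A representation $V$ of $\Sp_{2n}$, applied to the tangent bundle, gives a tensor bundle on $X_0$ and on $S^{[n]}$, which we also denote by $V$. Let $z_1^{\pm1},\dots,z_n^{\pm1}$ be the weights of the standard representation, and put
\begin{equation}\label{Wt}
W_t:=\sum_{j_1,\dots,j_\ell\ \mathrm{distinct}}\ \prod_{i=1}^\ell(2-z_{j_i}-z_{j_i}^{-1})(z_{j_i}^{t_i}+z_{j_i}^{-t_i}).
\end{equation}
These virtual representations span the representation ring over $\Q$. Our main result is the following.

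\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item For every representation $V$ we have $H^i(X_0,V\otimes\cM)=0$ for $i\ne n$. The space $H^n(X_0,V\otimes\cM)$ is a direct sum of local contributions from finitely many curves in $|L|$. Its dimension is $(-1)^n\chi(S^{[n]},V\otimes\mu(M))$.
\item For all $t\in\Z^\ell$ we have $N_t=(-1)^{n-\ell}\chi(S^{[n]},W_t\otimes\mu(M))$.
\end{enumerate}
\end{theorem}

So the cohomology of every tensor bundle is given by counts of curves. Conversely we can compute all the counts. Let $s_d=s_{-d}$, $d\in\Z$, be variables, and put
$$Z_n(s):=\sum_{\ell=0}^n\frac{(-1)^{n-\ell}}{2^\ell\,\ell!}\sum_{t\in\Z^\ell}N_t\,s_{t_1}\cdots s_{t_\ell}.$$
For a box of a partition $\lambda$ let $h$ be its hook length.

\begin{theorem}\label{master}
There are power series $F_0,F_1$ in $p$ such that
$$\log\sum_\lambda p^{|\lambda|}\prod_{\square\in\lambda}\Big(\sum_{d\in\Z}s_de^{dh\eps}-\frac1{4\sinh^2(h\eps/2)}\Big)=-\frac{F_0}{\eps^2}+F_1+O(\eps^2),$$
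and we have
$$Z_n(s)=\Coeff_{p^n}\exp\Big(24F_1-k\big(p\tfrac{\partial}{\partial p}\big)^2F_0\Big).$$
\end{theorem}

One specialization of the $s_d$ gives the whole of \eqref{goe}.

\begin{corollary}\label{igusa}
Put $s_0=\frac1{y-2+y^{-1}}+\sum_{d>0}\frac{dq^d}{1-q^d}(y^d+y^{-d})$, and $s_{\pm d}=-\frac{dq^d}{1-q^d}$ for $d>0$. Then
$$\phi_{-2,1}^{\,n}\,Z_n(s)=\Coeff_{p^n}\left[\frac{\LL^{(2,0)}(\phi_{-2,1},p)^k}{\LL(2\phi_{0,1},p)}\right].$$
\end{corollary}

For $k=0$ the same series governs the virtual counts of curves on the product of a K3 surface and an elliptic curve \cite{OP,OPi,OS}. Corollary~\ref{igusa} relates the elliptic genus to curves directly, without Gromov--Witten or Donaldson--Thomas theory. Conditions like \eqref{AJ} with $M$ trivial have been studied virtually, as double ramification integrals, in \cite{IOP}.

We deduce Theorem~\ref{main} from a formula for the support cycle of the Fourier--Mukai transform of an arbitrary tensor bundle (Theorem~\ref{cycle}). The method for bounding the support and proving the Cohen--Macaulay property is Arinkin's \cite{Ar}. Maulik, Shen and Yin \cite{MSY} proved this property for the transforms of the bundles $\Omega^p$, and bounded their support near the zero section. Vanishing outside the middle degree for line bundles on hyperk\"ahler manifolds is due to Verbitsky \cite{V}. A relation between Fourier transforms and double ramification cycles for stable curves is given in \cite{BMP}. The new step here is to determine all components of the support, with their multiplicities.

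\section{Background material}

\subsection{Tensor bundles}\label{secten}
The representation ring $R(\Sp_{2n})$ is the ring of symmetric polynomials in the $z_j+z_j^{-1}$. It is generated by the exterior powers of the standard representation, and every irreducible representation is a direct summand of a tensor power of the standard one. The elements $1$ and $(2-z-z^{-1})(z^d+z^{-d})$, $d\ge0$, are a basis of $\Q[z+z^{-1}]$. Hence the $W_t$ span $R(\Sp_{2n})\otimes\Q$.

On an irreducible holomorphic symplectic manifold, the Euler characteristic of a tensor bundle twisted by a line bundle depends only on the representation, the deformation type, and the Beauville--Bogomolov square of the line bundle \cite[Section~1.11]{H}. The square of $\mu(M)$ is $M^2$.

\subsection{Curves on K3 surfaces}
Let $\Delta$ be a smooth connected \'etale chart of the moduli stack of primitively polarized K3 surfaces, with $(S,L)$ as fibre over $0\in\Delta$. We take $\Delta$ so small that the polarization is given by a line bundle and all curves in all the linear systems are integral. Let $B\to\Delta$ be the $\PP^n$-bundle of these linear systems, and $\cC\to B$ the universal curve. Put $\delta(C):=n-g(\widetilde C)$.

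On every K3 surface the curves of geometric genus $g$ in $|L|$ move in dimension at most $g$. On a general one, the general member of each component of this family is nodal, by Chen \cite[Corollary~1.2]{Ch}. Therefore
\begin{equation}\label{codim}
\begin{split}
&\text{the curves with $\delta(C)=\delta$ have codimension $\ge\delta$ in $B$,}\\
&\text{and the non-nodal ones among them have codimension $>\delta$.}
\end{split}
\end{equation}
The tangent space to the linear system at $C$ is $H^0(\omega_C)$, and the nodes of an integral nodal curve impose independent conditions on it. So the nodes can be smoothed independently. In particular the locus $\cV_\ell\subset B$ of nodal curves with exactly $\ell$ nodes is smooth of codimension $\ell$.

\subsection{Compactified Jacobians}\label{secjac}
Let $\pi:X\to B$ be the moduli space of torsion free sheaves of rank $1$ and degree $0$ on the fibres of $\cC$, and $P\subset X$ the group scheme of line bundles. The map $\pi$ is flat and projective, with integral fibres $J_b$ of dimension $n$ \cite{AIK}. The fibres $X_\tau$ of $X\to\Delta$ are moduli spaces of stable sheaves on K3 surfaces. They are holomorphic symplectic, and $\pi$ is a Lagrangian fibration on each of them \cite{Be}. After shrinking $\Delta$, the bundle $T:=T_{X/\Delta}$ is symplectic, and we use it to form tensor bundles on $X$.

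The Poincar\'e bundle $\cP$ on $X\times_BP$ has fibre
$$\det R\Gamma(F\otimes A)\otimes\det R\Gamma(F)^{-1}\otimes\det R\Gamma(A)^{-1}\otimes\det R\Gamma(\O_C)$$
at $(F,A)$. If $A=\O(\sum a_jc_j)$ with smooth points $c_j$, its restriction to $J_b\times\{A\}$ is
\begin{equation}\label{PA}
\cP_A=\bigotimes_j\cF_{c_j}^{\otimes a_j},
\end{equation}
where $\cF$ is a universal sheaf. We write
$$\Phi(E):=R\mathrm{pr}_{P*}(\mathrm{pr}_X^*E\otimes\cP).$$
We use the main theorem of \cite{Ar}: \emph{for any family of integral curves of arithmetic genus $g$ with planar singularities, $\Phi(\O)$ is a line bundle on the zero section, placed in degree $g$.}

As $ML=0$, we have a section $\sigma:|L|\to P$, $C\mapsto M|_C$. Let $\cM$ be the pullback of $\cP$ to $X_0$ by $\sigma$. Up to duality it is the determinant line bundle with Mukai vector $(0,M,j)$ for some $j$. By \cite{Y} (see also \cite[Section~5]{G}), $X_0$ is deformation equivalent to $S^{[n]}$ and $\cM$ has square $M^2$. Thus
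\begin{equation}\label{deform}
\chi(X_0,V\otimes\cM)=\chi(S^{[n]},V\otimes\mu(M))\qquad\text{for all }V\in R(\Sp_{2n}).
\end{equation}

\subsection{The numbers of curves}\label{secdef}
Let $\widetilde\cV_\ell\to\cV_\ell$ be the \'etale cover of degree $2^\ell\ell!$ given by the labellings $(x_i,x_i')$. For $t\in\Z^\ell$, the pairs of a labelled curve and a line bundle $A$ on it with $\nu^*A\simeq\O(\sum t_i(x_i-x_i'))$ form a $\Gm^\ell$-torsor over $\widetilde\cV_\ell$. It is finite over $P|_{\cV_\ell}$. Let $\Lambda_t$ be the closure in $P$ of its pushforward as a cycle. This is an effective cycle of codimension $n$ in the smooth variety $P$. We define
$$N_t:=\deg\sigma^*\Lambda_t,\qquad \cN_{n-\ell}:=\frac{N_{(0,\dots,0)}}{2^\ell\ell!}.$$
The cycle $\Lambda_{(0,\dots,0)}$ is $2^\ell\ell!$ times a reduced cycle, so $\cN_g$ is an integer. We will see in Section~\ref{secgen} that $\sigma(|L|)$ meets $\Lambda_t$ in finitely many points. Each of them therefore has positive multiplicity.

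\section{The case of arbitrary singularities}

In this section we bound the support of $\Phi(V)$. Let $\Sigma\subset P$ be the set of pairs $(C,A)$ such that $\nu^*A\simeq\O(D)$ for a divisor $D$ on $\widetilde C$ with $\nu_*D=0$. Such a $D$ is supported over the singular points. Hence the fibre of $\Sigma$ over $C$ is a countable union of cosets of $\ker\nu^*$, which is a connected group of dimension $\delta(C)$.

The first lemma refines \cite[Proposition~1]{Ar}.

\begin{lemma}\label{support}
Let $V$ be a representation, $b=[C]\in B$ and $A\in P_b$. If $H^i(J_b,V\otimes\cP_A)\ne0$ for some $i$, then $(C,A)\in\Sigma$.
\end{lemma}

\begin{proof}
We can assume $V=T^{\otimes m}$. Let $b'$ be the first infinitesimal neighbourhood of $b$ in its linear system, and let $G$ be the group of sections of $P$ over $b'$. It is a commutative algebraic group, an extension of $P_b$ by a vector group. It acts on $X\times_Bb'$, and hence on $\Omega_{X\times_Bb'}|_{J_b}=T^\vee|_{J_b}$.

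Write $A=\O(\sum_{j=1}^r a_jc_j)$ with distinct smooth points $c_j$. Let $P'$ be the group of line bundles of degree $0$ on $C$ with trivializations at the $c_j$. It is an extension of $P_b$ by $\Gm^r/\Gm$. By \eqref{PA} it acts on $\cP_A$, and the torus acts by the character $\prod\lambda_j^{a_j}$.

The commutative group $G\times_{P_b}P'$ now acts on $H^i(J_b,V\otimes\cP_A)$, and has an eigenvector. The corresponding character is trivial on the vector group. So we get a character $\psi$ of $P'$ extending $\prod\lambda_j^{a_j}$.

Let $C^\circ$ be the complement of the singular points and the $c_j$. Divisors of degree $0$ on $C^\circ$ define points of $P'$, trivialized by the section $1$. Fix $x_0\in C^\circ$. Then $f(x):=\psi(x-x_0)$ is an invertible function on $C^\circ$. Let $f'$ be a rational function which is a unit in the local ring of $C$ at each point of $C\setminus C^\circ$. The class of $\dv f'$ in $P'$ is the point $(f'(c_j))_j$ of the torus. By Weil reciprocity on $\widetilde C$,
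$$\prod_jf'(c_j)^{a_j}=f(\dv f')=f'(\nu_*\dv f).$$
The values of $f'$ on $C\setminus C^\circ$ are arbitrary elements of $\C^*$. Therefore $\nu_*\dv f=\sum a_jc_j$, and we can take $D=\sum a_jc_j-\dv f$.
\end{proof}

\begin{lemma}\label{finite}
The set $\sigma^{-1}(\Sigma)\subset|L|$ contains no curve.
\end{lemma}

\begin{proof}
Assume that it contains an irreducible curve $\Gamma$. After shrinking $\Gamma$ and passing to a finite cover, the normalizations form a smooth family, and the preimages of the singular points form disjoint sections. We can also assume that two of these sections have the same image in $S$ either everywhere or nowhere.

There are countably many integral combinations $D$ of the sections with $\nu_*D=0$, and for each of them the condition $\nu^*M\simeq\O(D)$ is closed. So one $D$ satisfies it on all fibres. Compactify the family to a smooth projective surface $Y$ with a morphism $f:Y\to S$. Then $f^*M\sim D+E$, where $E$ is supported in fibres.

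We have $f_*D=0$. Each component of a fibre is contracted by $f$ or maps onto a member of $|L|$, because these are integral. Thus $M\cdot f_*E=0$, and we get $\deg(f)M^2=f^*M\cdot(D+E)=0$. But $f$ is surjective and $M^2\neq0$.
\end{proof}

If the support of $\Phi(E)$ has codimension at least $n$, we denote by $\gamma(E)$ the alternating sum of the codimension $n$ cycles of its cohomology sheaves. This is additive in exact triangles and compatible with \'etale base change.

\begin{proposition}\label{CM}
Let $V$ be a representation.
\begin{enumerate}
\item $\Phi(V)=\mathcal G[-n]$, where $\mathcal G$ is zero or a Cohen--Macaulay sheaf of codimension $n$. Its support lies in $\Sigma$, and the generic points of the support lie over nodal curves.
\item The support of $\mathcal G$ meets $\sigma(|L|)$ in a finite set, and $R\pi_*(V\otimes\cM)$ is a sheaf of finite length on $|L|$, placed in degree $n$.
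\item $\chi(X_0,V\otimes\cM)=\deg\sigma^*\gamma(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By base change and Lemma~\ref{support}, the support of $\Phi(V)$ is a closed subset of $\Sigma$. Its fibre over $C$ has dimension at most $\delta(C)$. By \eqref{codim} it has codimension at least $n$, and its part over the non-nodal curves has codimension greater than $n$. Since $\pi$ is flat of relative dimension $n$, locally $\Phi(V)$ is a complex of vector bundles in degrees $0,\dots,n$. By the acyclicity lemma it is a resolution of its last cohomology sheaf. This gives (1).

The preimage of the support under $\sigma$ is closed, so it is finite by Lemma~\ref{finite}. By base change $R\pi_*(V\otimes\cM)=L\sigma^*\Phi(V)$. Applying the acyclicity lemma on the $n$-dimensional variety $|L|$ gives (2). Serre's formula for intersection multiplicities gives (3).
\end{proof}

\section{The case of nodal curves}

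We extend $\gamma$ linearly to $R(\Sp_{2n})$. In this section we will prove the following.

\begin{theorem}\label{cycle}
For all $t\in\Z^\ell$ we have $\gamma(W_t)=(-1)^{n-\ell}\Lambda_t$ as cycles on $P$.
\end{theorem}

By Proposition~\ref{CM}, all components of both sides meet the open part of $P$ over the nodal curves. So it is enough to compare the two sides over an \'etale neighbourhood $U\to B$ of a nodal curve, say with $\delta$ nodes. From now on $X$ and $P$ denote the pullbacks to $U$.

We choose $U$ small, with coordinates $b_1,\dots,b_n$ relative to $\Delta$, such that for $i\le\delta$ the $i$-th node persists exactly over $U_i=\{b_i=0\}$, and the curves have no other singularities. We can assume that the two branches $x_i,x_i'$ are defined over $U_i$, and that $\cC$ has a section in its smooth locus. For $I\subset\{1,\dots,\delta\}$ put $U_I=\bigcap_{i\in I}U_i$, and let $\nu_I:\cC_I\to\cC|_{U_I}$ be the normalization of the nodes in $I$.

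Let $Y_i\subset X$ be the locus of sheaves which are not locally free at the $i$-th node, and $\cI_i$ its ideal. For $i>\delta$ we put $Y_i=\emptyset$. We recall the local form of $\pi$ (see \cite{FGS,CKV}). At a point lying on $Y_i$ exactly for $i\in I$, there are analytic coordinates relative to $\Delta$
\begin{equation}\label{local}
\alpha_i,\beta_i\ \ (i\in I),\qquad b_j\ \ (j\notin I),\qquad w_1,\dots,w_{n-|I|},
\end{equation}
with $b_i=\alpha_i\beta_i$ and $\cI_i=(\alpha_i,\beta_i)$ for $i\in I$. Thus $Y_I:=\bigcap_{i\in I}Y_i$ is smooth of codimension $2|I|$.

Pushforward by $\nu_I$ is a bijection from the compactified Jacobian of $\cC_I$ of degree $-|I|$ to $Y_I$, hence an isomorphism. Using the universal sheaf $\cF$ of $\cC_I$, we define line bundles on $Y_I$ by
$$K_i:=\cF_{x_i}\otimes\cF_{x_i'}^{-1}\quad(i\in I),\qquad K^d:=\bigotimes_{i\in I}K_i^{d_i}\quad(d\in\Z^I).$$
They are compatible with restriction when $I$ grows. We ignore twists by line bundles from $U_I$, since these become trivial on shrinking $U$.

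\begin{lemma}\label{split}
There are rank $2$ bundles $E_1,\dots,E_n$ on $X$ with trivial determinant, with the following properties.
\begin{enumerate}
\item There are exact sequences
$$0\to\O\to E_i\to\cI_i\to0,\qquad 0\to\O^n\to T\to\bigoplus_{i=1}^n\cI_i\to0.$$
\item $E_i|_{Y_i}\simeq K_i\oplus K_i^{-1}$ for $i\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{local}, the image of $d\pi=(db_i)_i:T\to\O^n$ is $\bigoplus\cI_i$. Its kernel is locally free, with local basis $e_i=\alpha_i\partial_{\alpha_i}-\beta_i\partial_{\beta_i}$ $(i\in I)$ and $\partial_{w_j}$. Let $\xi_i$ be the Hamiltonian vector field of $b_i$. As $\pi$ is Lagrangian, the $\xi_i$ are a basis of $\ker d\pi$ where $\pi$ is smooth. The complement of this locus has codimension $2$, so they are a basis everywhere. This gives the second sequence. Put
$$E_i:=\Big(\bigcap_{j\ne i}\ker db_j\Big)\Big/\big\langle\xi_j: j\ne i\big\rangle.$$
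Then $\xi_i$ and $db_i$ give the first sequence.

We check that $E_i$ is locally free at a point of $Y_i$. Write $\ker d\pi=\O e_i\oplus H$, where $H$ is spanned by the other vector fields of the local basis. Then $\bigcap_{j\ne i}\ker db_j=\O\partial_{\alpha_i}\oplus\O\partial_{\beta_i}\oplus H$. Both $\xi_i$ and $e_i$ vanish along $Y_i$, while the basis fields of $H$ are independent at the general point of $Y_i$. So the component of $\xi_i$ in $H$ lies in $\cI_iH$. It follows that the components in $H$ of the $\xi_j$, $j\neq i$, form a basis of $H$. Hence $E_i$ is free on $\partial_{\alpha_i},\partial_{\beta_i}$. Its determinant is trivial outside $Y_i$, and therefore trivial.

The first sequence identifies $E_i|_{Y_i}$ with the conormal bundle of $Y_i$. To compute this, let $Q$ be the $\PP^1$-bundle over the compactified Jacobian of $\cC_i$ of degree $0$ which parametrizes the one-dimensional quotients of $\cF_{x_i}\oplus\cF_{x_i'}$. Taking the kernel of the map from $\nu_{i*}\cF$ to the quotient defines a finite birational morphism from the smooth variety $Q$ to $\pi^{-1}(U_i)$. So $Q$ is the normalization of the divisor $\alpha_i\beta_i=0$.

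The preimage of $Y_i$ in $Q$ consists of the two sections given by the two summands. They map isomorphically to $Y_i$, by $F\mapsto F(-x_i)$ and $F\mapsto F(-x_i')$. Their normal bundles are $K_i$ and $K_i^{-1}$, in some order. These are the normal bundles of $Y_i$ in the two branches of the divisor, so their sum is the normal bundle in $X$.
\end{proof}

For $d\in\Z^I$ let $\Lambda_{I,d}\subset P|_{U_I}$ be defined by $\nu_I^*A\simeq\O(\sum_{i\in I}d_i(x_i-x_i'))$. It is closed in $P$ and a $\Gm^I$-torsor over $U_I$. Thus it is the closure of its part over the curves with exactly $|I|$ nodes. By the definition of $\Lambda_t$ we have on $P$
\begin{equation}\label{Lloc}
\Lambda_t=\sum_{j_1,\dots,j_\ell\le\delta\ \mathrm{distinct}}\ \sum_{d_{j_i}=\pm t_i}\Lambda_{\{j_1,\dots,j_\ell\},d},
\end{equation}
where the inner sum runs over the $2^\ell$ choices of signs.

\begin{lemma}\label{line}
Consider $K^d$ as a sheaf on $X$ supported on $Y_I$. Then $\gamma(K^d)=(-1)^{n-|I|}\Lambda_{I,-d}$.
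\end{lemma}

\begin{proof}
Let $P_I$ be the Jacobian of $\cC_I$. Using the section, we identify $Y_I$ with the compactified Jacobian of $\cC_I$ of degree $0$. Consider the smooth morphism
$$\rho:P|_{U_I}\to P_I,\qquad A\mapsto\nu_I^*A\Big(\sum_{i\in I} d_i(x_i-x_i')\Big).$$
We have $R\Gamma(\nu_{I*}F\otimes A)=R\Gamma(F\otimes\nu_I^*A)$. Together with \eqref{PA} this shows that, on $Y_I\times_UP$, the bundle $K^d\otimes\cP$ is the pullback by $\rho$ of the Poincar\'e bundle of $\cC_I$, up to a line bundle from $P|_{U_I}$. By flat base change and Arinkin's theorem, $\Phi(K^d)$ is a line bundle on $\rho^{-1}(0)=\Lambda_{I,-d}$, placed in degree $n-|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycle}]
Let $\cA$ be the smallest class of vector bundles on $X$ which contains all $T^{\otimes m}$, $m\ge0$, is closed under direct summands, and contains the third term of a short exact sequence of bundles whenever it contains the other two.

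These closure operations commute with tensoring by a fixed bundle. Applying this first to $T^{\otimes m}$, and then to an arbitrary member of $\cA$, shows that $\cA$ is closed under tensor products. It is then also closed under exterior powers. By Proposition~\ref{CM}, the transform of every member of $\cA$ is supported in codimension at least $n$. So $\gamma$ is defined on the Grothendieck ring $K_0(\cA)$.

Put $T'=\bigoplus E_j$, and let $T''$ be the fibre product of $T$ and $T'$ over $\bigoplus\cI_j$. By Lemma~\ref{split}, $T''$ is an extension of $T$ by $\O^n$, and also of $T'$ by $\O^n$. Hence $T''$, $T'$ and the $E_j$ belong to $\cA$. Filtering the exterior powers of $T''$ in these two ways, we get in $K_0(\cA)[v]$
$$\sum_r[\Lambda^rT]\,v^r=\sum_r[\Lambda^rT']\,v^r=\prod_{j=1}^n(1+[E_j]v+v^2).$$
The exterior powers generate $R(\Sp_{2n})$. Therefore the class of any tensor bundle is obtained from its character by substituting $[E_j]$ for $z_j+z_j^{-1}$.

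Let $\theta_d$ be the polynomial with $\theta_d(z+z^{-1})=z^d+z^{-d}$. Then
$$[W_t]=\sum_{j_1,\dots,j_\ell\ \mathrm{distinct}}\ \prod_{i=1}^\ell\big(2-[E_{j_i}]\big)\,\theta_{t_i}\big([E_{j_i}]\big).$$
For $j>\delta$ we have $[E_j]=2$, so only subsets $I=\{j_1,\dots,j_\ell\}$ of $\{1,\dots,\delta\}$ contribute.

The Koszul complex of the section $(\xi_j)_{j\in I}$ of $\bigoplus_{j\in I}E_j$ is a resolution of $\O_{Y_I}$ by bundles in $\cA$, with class $\prod_{j\in I}(2-[E_j])$. Thus
$$\gamma\Big([E]\prod_{j\in I}(2-[E_j])\Big)=\gamma(E|_{Y_I})\qquad\text{for all }E\in\cA.$$
We apply this to tensor products $E$ of the $E_j$, $j\in I$. By Lemma~\ref{split}(2), their restrictions to $Y_I$ are direct sums of the $K^d$, obtained by replacing $E_j$ with $K_j\oplus K_j^{-1}$. By linearity, the summand for $(j_1,\dots,j_\ell)$ contributes $\sum_{d_{j_i}=\pm t_i}\gamma(K^d)$ to $\gamma(W_t)$. The result now follows from Lemma~\ref{line} and \eqref{Lloc}.
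\end{proof}

\section{Generating functions}\label{secgen}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Proposition~\ref{CM}(2) and \eqref{deform}. The local contributions are the stalks of $R^n\pi_*(V\otimes\cM)$.

By Theorem~\ref{cycle}, $\Lambda_t$ is supported on the supports of the transforms of finitely many tensor bundles. So it meets $\sigma(|L|)$ in a finite set, as claimed in Section~\ref{secdef}. Theorem~\ref{cycle} and Proposition~\ref{CM}(3) give $\chi(X_0,W_t\otimes\cM)=(-1)^{n-\ell}N_t$. With \eqref{deform} this is (2).
\end{proof}

Put $R(z):=1+(2-z-z^{-1})\sum_{d\in\Z}s_dz^d$. By \eqref{Wt},
$$\prod_{j=1}^nR(z_j)=\sum_{\ell=0}^n\frac1{2^\ell\ell!}\sum_{t\in\Z^\ell}s_{t_1}\cdots s_{t_\ell}W_t.$$
Thus Theorem~\ref{main}(2) gives
\begin{equation}\label{Zchi}
Z_n(s)=\chi\Big(S^{[n]},\mu(M)\otimes\prod_{j=1}^nR(z_j)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{master}]
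We evaluate \eqref{Zchi} by the standard reduction to toric surfaces (compare \cite[Section~3]{GM}). We can assume that only finitely many $s_d$ are nonzero. Let $\varphi$ be the multiplicative class with even characteristic series
$$\varphi(x)=R(e^x)^{1/2}\frac{x}{2\sinh(x/2)}.$$
By Riemann--Roch, $Z_n(s)=\int_{S^{[n]}}e^{c_1(\mu(M))}\varphi(S^{[n]})$. On $\C^2$ the corresponding equivariant integrals have the generating function
$$\mathsf Z(\eps_1,\eps_2;p)=\sum_\lambda p^{|\lambda|}\prod_{\square\in\lambda}\frac{\varphi(w_1)\varphi(w_2)}{w_1w_2}.$$
Here $w_1=(a+1)\eps_1-l\eps_2$ and $w_2=(l+1)\eps_2-a\eps_1$, where $a,l$ are the arm and leg length.

We claim that $\mathsf H:=\eps_1\eps_2\log\mathsf Z$ is a power series in $\eps_1,\eps_2$. The Hilbert scheme of $\PP^1\times\C$ is proper over the symmetric power of $\C$. So, by localization for the line bundle $\O(j)$, the coefficients of
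$$\log\mathsf Z(\eps_1,\eps_2;pe^{j\eps_1})+\log\mathsf Z(-\eps_1,\eps_2;p)$$
are power series divided by powers of $\eps_2$. Subtracting the cases $j=1$ and $j=0$ shows the same for the coefficients of $\eps_1\log\mathsf Z$. As $\mathsf Z$ is symmetric in $\eps_1,\eps_2$, the claim follows.

Let $S'$ be a projective toric surface with Chern roots $\eps_1,\eps_2$, and let $M'\in\Pic(S')$. By localization
$$\log\sum_{m\ge0}p^m\int_{S'^{[m]}}e^{c_1(\mu(M'))}\varphi(S'^{[m]})=\int_{S'}\mathsf H\big(\eps_1,\eps_2;pe^{c_1(M')}\big).$$
By \cite[Theorem~4.2]{EGL} the left hand side is, for all surfaces, a universal linear function of $M'^2$, $M'K_{S'}$, $K_{S'}^2$ and $c_2(S')$. So is the right hand side. Toric pairs span these four numbers, so the identity holds for $(S,M)$.

Modulo $\eps_1+\eps_2$ and terms of degree greater than $2$, write $\mathsf H=F_0+F_1\eps_1\eps_2$. For $(S,M)$ the right hand side is then $24F_1-k(p\frac{\partial}{\partial p})^2F_0$. Finally, for $\eps_1=-\eps_2=\eps$ the factor of a box in $\mathsf Z$ is $R(e^{h\eps})/(2-e^{h\eps}-e^{-h\eps})$, which is the factor in the theorem.
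\end{proof}

\begin{proof}[Proof of Corollary~\ref{igusa}]
By definition $\Ell(S^{[n]},\mu(M))=\chi(S^{[n]},\mu(M)\otimes\prod_j\mathcal E(z_j))$, where
$$\mathcal E(z)=(y+y^{-1}-z-z^{-1})\prod_{m>0}\frac{(1-q^myz)(1-q^my/z)(1-q^mz/y)(1-q^m/(yz))}{(1-q^mz)^2(1-q^m/z)^2}.$$
The classical product formula for a difference of two values of $\wp$ says that
$$\mathcal E(z)=\phi_{-2,1}\cdot(2-z-z^{-1})\big(\wp(y)-\wp(z)\big).$$
Inserting the expansion of $\wp(z)$, this is $\phi_{-2,1}R(z)$ for the given values of the $s_d$. The substitution converges $q$-adically. The corollary follows from \eqref{Zchi} and \eqref{goe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
Put $q=0$ in Corollary~\ref{igusa}, and write $v=2-y-y^{-1}$. Then $\phi_{-2,1}=-v$, $s_0=-1/v$, and $s_d=0$ for $d\ne0$. So the left hand side becomes $\sum_g\cN_gv^g$. Since $\phi_{0,1}=y+10+y^{-1}$ at $q=0$, the series on the right becomes
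$$\prod_{m>0}\frac{\big((1-p^my)(1-p^m/y)\big)^{km^2-2}}{(1-p^m)^{2km^2+20}}.$$
Now use $(1-p^my)(1-p^m/y)=(1-p^m)^2+vp^m$.
\end{proof}

It remains to justify the description of $\cN_g$ given in the introduction.

\begin{lemma}\label{meaning}
Let $\ell=n-g$, and let $\Lambda\subset P$ be the support of $\Lambda_{(0,\dots,0)}$, with $\ell$ zeros.
\begin{enumerate}
\item If $(C,A)\in\Lambda$, then $A$ is trivial on a partial normalization of $C$ of arithmetic genus $g$.
\item If $C$ has geometric genus $g$ and $\nu^*A$ is trivial, then $(C,A)\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $(C,A)$ as the limit of a one-parameter family in $\Lambda$ whose general curve has $\ell$ nodes, and normalize the total space. The new special fibre $C'$ is Cohen--Macaulay and generically reduced, so it is a partial normalization of $C$. By flatness it has arithmetic genus $g$. By semicontinuity the pullback of $A$ to $C'$ has a nonzero section. As it has degree $0$, it is trivial.

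(2) In the product of the versal deformations of the singularities of $C$, the equigeneric locus has codimension $\ell$ \cite{DH}. So $C$ lies on a subvariety of $B$ of codimension at most $\ell$ whose general member has $\delta=\ell$. By \eqref{codim}, $C$ lies in the closure of a component of $\cV_\ell$. The component of $\Lambda$ over it contains $(C,\O_C)$, so its fibre over $C$ has dimension at least $\ell$. By (1) this fibre is contained in $\ker\nu^*$, which is irreducible of dimension $\ell$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bound}]
By Lemma~\ref{meaning}(2), $C$ contributes positively to $\cN_g$. In Theorem~\ref{product} the exponents $km^2-2$ are nonnegative integers. So $\cN_g\neq0$ implies the existence of the $g_m$.

Given $g$, the minimum of $\sum mg_m$ subject to $\sum g_m=g$ and $0\le g_m\le km^2$ is a piecewise linear function of $g$. The vertices of its graph are the points $\big(k\sum_{m\le r}m^2,\ k\sum_{m\le r}m^3\big)$ for $r\ge0$. For $r\ge1$,
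$$\frac{\big(\sum_{m\le r}m^2\big)^4}{\big(\sum_{m\le r}m^3\big)^3}=\frac4{81}\Big(4+\frac1{r(r+1)}\Big)^2\le1.$$
So all vertices lie in the convex region $n\ge(g^4/k)^{1/3}$, and hence so does the whole graph.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item For $n=2$ the theorems give $\cN_0=324$, $\cN_1=30k-54$, $\cN_2=\binom{k-2}2$ and $N_{(t)}=180t^2+60k-108$. For $k=2$ and $S$ general, the six curves of genus $1$ can be seen directly. The surface is a double plane, and the rational curves of classes $L\pm M$ lie over a conic which touches the branch sextic at six points. Let $C$ lie over one of the six common tangent lines. The curve of class $L+M$ cuts out $x+x'$ on $\widetilde C$, and this divisor belongs to $|\nu^*L|$. So $\nu^*M$ is trivial.
\item As in Beauville's proof of the Yau--Zaslow formula, the curves are counted with multiplicities. We have not shown that, for general $(S,L,M)$, all solutions have exactly $\ell$ nodes and multiplicity one.
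\end{enumerate}
\end{remark}

\end{document}
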